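\documentclass[12pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question*}{Question}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\GM}{\textup{\textsc{Game}}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Strongly Polynomial Time in the Principal-Agent Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
D\"utting, Feldman and Talgam-Cohen ask whether an optimal contract can be computed in strongly polynomial time. We prove that this question is equivalent to Smale's ninth problem, the existence of a strongly polynomial algorithm for general linear programming. The equivalence holds even under the monotone likelihood ratio property. For rational input it extends to very coarse approximation. Linear contracts achieve ratio $n$ with $n$ actions, and for any fixed $\alpha\in(0,1)$, achieving ratio $n-n^{\alpha}$ is already as hard as linear programming. We also determine the whole tradeoff: ratio $n-k$ can be achieved by solving zero-sum games with $k+1$ rows, and achieving it decides whether a game with $k-2$ rows has negative value. In particular, polynomially many arithmetic operations suffice for ratio $n-\Omega(\log n/\log\log n)$. Both directions build on the information design approach of Babichenko, Talgam-Cohen, Xu and Zabarnyi.
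\end{abstract}

\section{Introduction}

\paragraph{The optimal contract problem.}
An agent privately picks one of $n$ costly actions, and his choice determines a distribution over $m$ outcomes. A principal collects a reward that depends on the outcome. She commits in advance to a non-negative payment for each outcome, aiming to maximize her expected reward net of payments. This is the basic optimization problem of contract theory. Its standard solution, due to Grossman and Hart~\cite{GH83}, finds the cheapest way to induce each action and then selects the most profitable action. For a risk-neutral agent, this amounts to solving $n$ linear programs~\cite{DFT24,DFT26}.

\subsection{Arithmetic in the Principal-Agent Problem}

The number of steps taken by this method depends on the precision of the data. An algorithm is \emph{strongly polynomial} if its number of arithmetic operations is polynomial in $n$ and $m$ alone. Whether general linear programs admit such an algorithm is the ninth problem on Smale's list~\cite{Smale98}. Many structured families do~\cite{Tardos86,DKNOV24}.

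Contracts have considerable structure. The objective and the constraints come from a single stochastic matrix, whose rows are often assumed to be ordered by the monotone likelihood ratio property (MLRP). There are closed-form solutions for two actions, for two outcomes, and for inducing the costliest action under MLRP~\cite{DRT19,DFT24}. The following question is posed in the survey of D\"utting, Feldman and Talgam-Cohen~\cite{DFT24}; see also the recent review~\cite{Novikov26}.

\begin{question*}
Can an optimal contract be computed in strongly polynomial time?
\end{question*}

\paragraph{Optimal versus linear contracts.}
A \emph{linear} contract pays a fixed share of the reward. The best one can be found in strongly polynomial time, and its worst-case approximation ratio is exactly $n$~\cite{DRT19}. We know of no better guarantee in terms of $n$ for a strongly polynomial algorithm on general instances. So the question arises for every ratio between $1$ and $n$.

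\subsection{Encoding a Game in the Information}

Our starting point is an idea of Babichenko, Talgam-Cohen, Xu and Zabarnyi~\cite{BTXZ22}. They detach what the principal \emph{observes} from what she \emph{earns}, and use the signals to set the price of an action. In their construction, a target action always produces a high signal. All cheaper actions are pooled, and produce it with probability $p$. If the cheapest action is free and the target costs $c$, then the least expected payment that induces the target is
\begin{equation}\label{eq:price}
\frac{c}{1-p}.
\end{equation}
By tuning $p$, a regulator can move the principal's utility from the target's full welfare down to her outside option, while all costs and expected rewards stay fixed.

\paragraph{Information design as a goal versus as a tool.}
In~\cite{BTXZ22}, this idea serves to describe what a regulator can implement. We use it to build reductions. We split the high signal into many signals, so that the role of $p$ is played by the value of a zero-sum game. The sign of a game's value then decides whether the principal gets almost the full welfare or only her outside option. A second observation of~\cite{BTXZ22} drives our algorithm: if a bonus is raised just until some action breaks even, the principal collects the entire welfare of that action.

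\subsection{Applications}

Our results give a computational reason to use linear contracts. Improving their worst-case ratio by even one percent in strongly polynomial time would yield a strongly polynomial algorithm for every linear program. Even deciding whether a linear contract is optimal in a given instance is that hard.

There are also consequences that do not concern strong polynomiality. The same one-percent improvement is impossible for efficient parallel algorithms unless $\mathsf{P}=\mathsf{NC}$. Moreover, suppose that a firm may use either a linear contract or a contract with at most $k$ bonuses. We determine its worst-case ratio, unconditionally, up to an additive $1$.

\subsection{Our Results}

Optimal contracts can be computed in strongly polynomial time if and only if linear programs can be solved in strongly polynomial time (Theorem~\ref{thm:exact}). We do not resolve Smale's problem. What we settle is the status of the Question: any answer to it, positive or negative, is an answer to Smale's problem.

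The bare equivalence has a short explanation (Example~\ref{ex:game}). Our main contribution is to show that it survives approximation and regularity, and to locate where it stops. Let $\GM(k)$ be the problem of finding a strategy with negative worst-case loss, if one exists, in a zero-sum game where the opponent has $k$ pure strategies.
\begin{itemize}
\item For rational input, an algorithm with ratio $n-k-1-\varepsilon$ solves $\GM(k)$ (Theorem~\ref{thm:lower}). Hence ratio $n-n^\alpha$ is as hard as linear programming.
\item An algorithm for $\GM(k)$ gives ratio $n-k+\varepsilon$ (Theorem~\ref{thm:upper}). With known algorithms for low-dimensional linear programs, this improves on the ratio $n$ of~\cite{DRT19}.
\end{itemize}
Thus each unit of improvement over linear contracts costs one more row in a game, up to a constant offset.

All of our lower bounds hold under MLRP. They also hold under first-order stochastic dominance (FOSD) together with concavity of the distribution function (CDFP); see Theorem~\ref{thm:regular}. This is close to the limit, since MLRP and CDFP together give a closed-form solution.

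\subsection{Paper Organization}

Section~\ref{sec:model} sets up the model. Section~\ref{sec:exact} presents the construction and treats exact optimization. Section~\ref{sec:approx} treats approximation, and Section~\ref{sec:regular} treats regular instances. Further literature is discussed in Section~\ref{sec:related}, and open problems in Section~\ref{sec:con}. Appendix~\ref{ap:lp} reduces linear programming to games.

\section{Model}\label{sec:model}

An instance consists of the following data:
\begin{itemize}
\item $n$ \emph{actions} with costs $c_i\ge0$, at least one of which is zero.
\item $m$ \emph{outcomes} with rewards $0\le r_0\le\dots\le r_{m-1}$. Outcomes with equal rewards differ only as signals.
\item An \emph{information structure}, which gives a distribution $p_i$ over outcomes for each action $i$.
\end{itemize}
The \emph{income} of action $i$ is $R_i=p_i\cdot r$, and its \emph{welfare} is $w_i=R_i-c_i$. A \emph{contract} is a vector $t\in\mathbb{R}^m_{\ge0}$. It is \emph{linear} if $t=\lambda r$ with $\lambda\in[0,1]$.

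The agent picks an action $i$ maximizing $u^A_i(t)=p_i\cdot t-c_i$, and the principal obtains $u^P(t)=w_i-u^A_i(t)$. The agent's utility is non-negative, because he has a free action. Ties favor the principal, so $u^P(t)\ge w_i-u_i^A(t)$ for \emph{every} best response $i$. Let $\OPT=\max_t u^P(t)$. An algorithm has \emph{ratio} $\rho$ if its output always satisfies $\rho\, u^P(t)\ge\OPT$.

\paragraph{Strongly polynomial time.}
There are two standard definitions. Both require the number of arithmetic operations and comparisons to be polynomial in the number of input entries. In the \emph{real model}~\cite{Smale98}, the entries are real numbers. In the \emph{rational model}~\cite{GLS88}, they are given by integer numerators and denominators, and all numbers computed must have polynomial encoding length. Our statements hold in each model unless one is specified.

\paragraph{Games.}
The problem $\GM(k)$ is: given $G\in\mathbb{R}^{k\times d}$, find $z\ge0$ with $Gz<0$ in every coordinate, or report that none exists. We call such a $z$ a \emph{solution}. A solution exists exactly when the zero-sum game with loss matrix $G$ for the column player has negative value. We write $\GM$ when $k$ is part of the input.

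\section{Optimal Contracts}\label{sec:exact}

We begin with exact optimization. The construction in this section is also the source of all our later lower bounds.

\begin{theorem}\label{thm:exact}
If any one of the following problems has a strongly polynomial algorithm, then all of them do:
\begin{enumerate}
\item Solving a linear program.
\item Computing an optimal contract.
\item Deciding whether some linear contract is optimal.
\end{enumerate}
\end{theorem}

Before the proof, we illustrate how a game enters formula~\eqref{eq:price}.

\begin{example}\label{ex:game}
Let $Q\in[0,1/4]^{k\times d}$. Outcome $0$ has reward $0$, and outcomes $1,\dots,d$ have reward $1$. Working costs $1/4$ and produces a uniformly random outcome in $\{1,\dots,d\}$. There are $k$ free ways to shirk. The $i$-th produces each outcome $s\ge1$ with probability $Q_{is}/d$, and outcome $0$ otherwise.

Paying for outcome $0$ only encourages shirking. So write $t_s=dTz_s$ for $s\ge1$, where $z$ is a probability vector and $T$ is the expected payment for working. The agent works exactly when $T-1/4\ge T\max_i(Qz)_i$. The least such $T$ is given by~\eqref{eq:price} with $c=1/4$ and $p=\min_z\max_i(Qz)_i$. It is at most $1/3$, so inducing work is optimal. Hence an optimal contract is a scaled minimax strategy for $Q$.
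\end{example}

In this example a linear contract already earns $2/3$, and MLRP generally fails. The full construction addresses both points with three kinds of actions.

The \emph{rungs} form the equal-revenue ladder of~\cite{DRT19}. They are pooled, in the sense that their signals differ only in overall frequency, so no contract earns more than $1$ from a rung. The \emph{target} sits above the ladder, and its signals are tilted slightly upward. To induce it cheaply, the principal must reward this tilt. The \emph{guards} have even more tilt and negative welfare. Each guard's signals are perturbed by one row of $G$, and the principal can deter all guards only by solving the game.

\begin{proposition}\label{pro:main}
Let $G\in[-1,1]^{k\times d}$ and let $\ell\ge2$ be an integer. Put $K=k+1$, $S=d+2$ and $\delta=1/(8KS)$, and let $M\ge12\ell/\delta$. There is an instance $\mathcal I(G,\ell,M)$ with $n=\ell+k+1$ actions, outcomes $0,\dots,S$, and two reward values, such that:
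\begin{enumerate}
\item[(i)] The zero contract gives the principal utility $1$.
\item[(ii)] If $u^P(t)>1$, then $(t_1,\dots,t_d)$ is a solution for $G$, and $t_S>0$. No linear contract has $u^P(t)>1$.
\item[(iii)] If some $z\in[0,1]^d$ satisfies $Gz\le-\gamma\one$ with $\gamma>0$, then
\[
\OPT\ \ge\ \min\left\{\ell-\frac{2\ell}{M},\ 1+\frac{\delta^2\gamma M}{4kS^2}\right\}\ >\ 1.
\]
\end{enumerate}
The instance can be built with $\mathrm{poly}(n,d)$ arithmetic operations. For rational input, the numbers involved have length polynomial in $n$ and the lengths of $G$ and $M$.
\end{proposition}

\begin{proof}
Put $H=M^\ell$, $Z=2KSH$ and $\bar u=\ell-2\ell/M$. Note that $1<\bar u<\ell$. Outcomes $d+1$ and $d+2$ have reward $Z/2$, and all other outcomes have reward $0$.

Define vectors indexed by $s=1,\dots,S$ as follows. The tilt is $h_s=s-d-3/2$. Thus $h_{d+1}=-1/2$, $h_{d+2}=1/2$, and $-(S-3/2)\le h_s\le-3/2$ for $s\le d$. Let $g_1=0$, and for $2\le j\le K$ let $g_j$ be row $j-1$ of $G$ followed by two zeros. Set
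\[
f_0=\one,\qquad f_j=\one+\delta jh+\delta^2g_j\quad(1\le j\le K).
\]
Since $|\delta jh_s|\le1/8$, all entries of these vectors lie in $[3/4,5/4]$. Also $f_j(d+1)+f_j(d+2)=2$.

Each action is specified by an income, a welfare and a signal profile:
\begin{center}
\begin{tabular}{llll}
\toprule
Action & Income & Welfare & Profile\\
\midrule
$a_i$, $\ 1\le i\le\ell$ & $M^{i-1}$ & $1+(i-1)(1-1/M)$ & $f_0$\\
$b_j$, $\ 1\le j\le K$ & $jH$ & $\bar u+j\bigl(1-(j-1)\ell\bigr)$ & $f_j$\\
\bottomrule
\end{tabular}
\end{center}
Its cost is its income minus its welfare. An action with income $R$ and profile $f$ produces each outcome $s\ge1$ with probability $Rf(s)/Z$, and outcome $0$ otherwise. The former probabilities sum to at most $5/8$, and the expected reward is indeed $R$. The claims about operations and lengths follow from these formulas.

The $a_i$ are the rungs. The target is $b_1$, with welfare $\bar u+1$. The guards are $b_2,\dots,b_K$, with welfare at most $\bar u+2(1-\ell)<0$.

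\medskip\noindent\emph{Order of the actions.}
List the actions as $a_1,\dots,a_\ell,b_1,\dots,b_K$. Between consecutive actions, the change in welfare divided by the change in income equals, in order,
\begin{equation}\label{eq:slopes}
\frac1M,\ \dots,\ \frac1{M^{\ell-1}},\qquad
\frac{M-\ell-1}{(M-1)H},\qquad
\frac{1-2\ell(j-1)}{H}\quad(j=2,\dots,K).
\end{equation}
This sequence is decreasing and stays below $1$. Hence costs increase strictly along the list, starting from $c_{a_1}=0$. This proves (i).

The probability of every outcome $s\ge1$ also increases along the list. This is clear among the rungs. From $a_\ell$ to $b_1$ it follows from $3/4>1/M$. For $j\ge2$,
\begin{equation}\label{eq:diff}
jf_j-(j-1)f_{j-1}=\one+\delta(2j-1)h+\delta^2\bigl(jg_j-(j-1)g_{j-1}\bigr),
\end{equation}
and each entry is at least $1-2KS\delta-2K\delta^2>0$. Consequently, the probability of outcome $0$ decreases along the list.

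\medskip\noindent\emph{The agent's utilities.}
Given a contract $t$, let $\tau=(t_1,\dots,t_S)/Z$ and
\[
X=\one\cdot\tau-1+\frac{\ell+1}{H},\qquad Y=\delta\,h\cdot\tau-\frac{\ell}{H}.
\]
An action with income $R$, welfare $w$ and profile $f$ gives the agent $p(0)t_0+w+R(f\cdot\tau-1)$. Substituting, we get
\begin{align}
u^A_{a_i}(t)&=p_{a_i}(0)\,t_0+\bar u_i+M^{i-1}X,\label{eq:ua}\\
u^A_{b_j}(t)&=p_{b_j}(0)\,t_0+\bar u+jH\bigl(X+jY+\delta^2g_j\cdot\tau\bigr),\label{eq:ub}
\end{align}
where $\bar u_i=w_{a_i}-M^{i-1}(\ell+1)/H$. We have $\bar u_\ell=w_{a_\ell}-(\ell+1)/M=\bar u$. For $i<\ell$ we have $\bar u_i\le w_{a_\ell}-(1-1/M)\le\bar u$, since $M\ge\ell+2$.

\medskip\noindent\emph{Proof of (ii).}
Suppose $u^P(t)>1$. The chosen action has welfare above $1$, so it is neither $a_1$ nor a guard. Suppose it is $a_i$ with $i\ge2$. Compare it with $a_{i-1}$, which is more likely to receive $t_0$. This gives
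\[
(M^{i-1}-M^{i-2})\,\one\cdot\tau\ \ge\ c_{a_i}-c_{a_{i-1}}=(M^{i-1}-M^{i-2})(1-M^{1-i}).
\]
The expected payment is then at least $M^{i-1}-1$, so $u^P(t)\le1$, a contradiction.

Therefore the agent chooses $b_1$, and his utility is below $\bar u$. By~\eqref{eq:ub}, $y:=X+Y<0$. Comparing $b_1$ with $a_\ell$, which is more likely to receive $t_0$, gives $Hy\ge HX/M$. Thus $X\le My$, and for every $j\ge2$,
\[
X+jY=jy-(j-1)X\ \ge\ \bigl(j-(j-1)M\bigr)y\ \ge\ 0.
\]
Each guard also gives the agent less than $\bar u$. So~\eqref{eq:ub} forces $g_j\cdot\tau<0$ for all $j\ge2$, and $(t_1,\dots,t_d)$ is a solution.

Moreover, $Y=y-X\ge(1-M)y>0$, so $h\cdot\tau>0$. The only positive entry of $h$ is $h_S$, so $t_S>0$. Finally, a linear contract has $t_1=\dots=t_d=0$, which is not a solution.

\medskip\noindent\emph{Proof of (iii).}
Let $\Delta=\min\{\bar u-1,\ \delta^2\gamma M/(4kS^2)\}>0$. Set $t_0=0$ and $\tau_s=z_s/(4S^2)$ for $s\le d$. Choose $\tau_{d+1}$ and $\tau_{d+2}$ so that
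\[
X=-\frac{\Delta}{M},\qquad Y=\frac{\Delta}{M}-\frac{\Delta}{H}.
\]
We check that these two payments are non-negative. Since $H\ge M$ and $\Delta\le\ell-1$, we have $\one\cdot\tau\ge1-2\ell/M$ and $0\le\delta\,h\cdot\tau\le2\ell/M$. Hence
\begin{align*}
\tau_{d+2}-\tau_{d+1}&=2h\cdot\tau+2\sum_{s\le d}|h_s|\tau_s\ \ge\ 0,\\
2\tau_{d+1}&=\one\cdot\tau-2h\cdot\tau-\sum_{s\le d}(1+2|h_s|)\tau_s\ \ge\ 1-\frac{6\ell}{\delta M}-\frac12\ \ge\ 0.
\end{align*}

The target gives the agent $\bar u-\Delta$. Rung $a_1$ gives him $\one\cdot\tau\le1\le\bar u-\Delta$. By~\eqref{eq:ua}, a rung $a_i$ with $i\ge2$ gives him at most $\bar u-M^{i-2}\Delta$. For a guard $b_j$,
\[
X+jY+\delta^2g_j\cdot\tau\ \le\ -\frac\Delta H+\frac{k\Delta}{M}-\frac{\delta^2\gamma}{4S^2}\ \le\ -\frac\Delta H,
\]
so it gives him at most $\bar u-j\Delta$. Thus the target is a best response, and the principal obtains at least $(\bar u+1)-(\bar u-\Delta)=1+\Delta$.
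\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Given an algorithm for problem 1, minimize $p_i\cdot t$, for each action $i$, over the contracts that make $i$ a best response. The most profitable of these contracts is optimal, which solves problem 2.

The best linear contract is attained at $\lambda=0$ or at one of the $O(n^2)$ shares where two actions tie. Comparing its utility with $\OPT$ reduces problem 3 to problem 2.

Now suppose we can solve problem 3. Scale a given matrix $G$ so that its entries lie in $[-1,1]$, and build $\mathcal I(G,2,24/\delta)$. If $G$ has no solution, the zero contract is optimal by (i) and (ii). If $G$ has a solution, we may scale it into $[0,1]^d$, so (iii) applies for some $\gamma>0$. Then $\OPT>1$, and by (ii) no linear contract is optimal. The reduction does not need to know $\gamma$, so it works in both models. We can therefore decide whether $G$ has a solution, and Proposition~\ref{pro:lp} gives an algorithm for problem 1.
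\end{proof}

\section{Approximately Optimal Contracts}\label{sec:approx}

In Proposition~\ref{pro:main}, any utility above $1$ reveals a solution of the game. If $M$ is large compared with $1/\gamma$, a solution is worth almost $\ell$. For rational input, a large enough $M$ can be computed with few operations.

\begin{theorem}\label{thm:lower}
Consider the rational model. Let $k\ge1$, $n\ge k+3$, and let $\varepsilon\in(0,1]$ be rational. An instance of $\GM(k)$ with $d$ columns can be solved by one call to any algorithm with ratio $n-k-1-\varepsilon$ on instances with $n$ actions and $d+3$ outcomes. The reduction uses $\mathrm{poly}(n,d)$ operations, on numbers of length polynomial in $n$ and the lengths of $G$ and $\varepsilon$.
\end{theorem}

\begin{proof}
Multiply $G$ by the product of its denominators. Its entries are now integers; let $U\ge1$ be the least positive integer bounding their absolute values.

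If $G$ has a solution, the polyhedron $\{z\ge0:Gz\le-\one\}$ is non-empty and has a vertex. The non-zero coordinates of this vertex solve a non-singular integer system of order at most $k$. By Cramer's rule, they are at most $k!\,U^k\le(kU)^k$. Hence $G/U$ satisfies the hypothesis of Proposition~\ref{pro:main}(iii) with $\gamma=1/(U(kU)^k)$.

Take $\ell=n-k-1$ and
\[
M=\frac{12\ell}{\delta}+\frac{3\ell}{\varepsilon}+\frac{4k\ell S^2}{\delta^2\gamma}.
\]
This number has polynomial length and is computed with $\mathrm{poly}(n,d)$ operations. Run the algorithm on $\mathcal I(G/U,\ell,M)$, and let $t$ be its output. If $G$ has a solution, then $\OPT\ge\ell-2\varepsilon/3$, so
\begin{equation}\label{eq:gap}
u^P(t)\ \ge\ \frac{\ell-2\varepsilon/3}{\ell-\varepsilon}\ \ge\ 1+\frac{\varepsilon}{3\ell}.
\end{equation}
By Proposition~\ref{pro:main}(ii), $(t_1,\dots,t_d)$ is then a solution. So we test this vector, return it if it is a solution, and otherwise report that none exists.
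\end{proof}

\begin{corollary}\label{cor:hard}
Fix $\alpha\in(0,1)$ and let $\rho(n)=\max\{1,n-n^\alpha\}$. In the rational model, ratio $\rho(n)$ is achievable in strongly polynomial time if and only if linear programming has a strongly polynomial algorithm. Moreover, ratio $\rho(n)$ is not achievable in $\mathsf{NC}$ unless $\mathsf P=\mathsf{NC}$.
\end{corollary}

\begin{proof}
Given a game with $k$ rows, take $n=(k+3)^{\lceil1/\alpha\rceil}$. Then $\rho(n)\le n-k-2$, so Theorem~\ref{thm:lower} applies with $\varepsilon=1$. The first claim follows from Proposition~\ref{pro:lp} and Theorem~\ref{thm:exact}.

For the second claim, the standard encoding of circuit evaluation shows that deciding feasibility of linear inequalities in variables $x\in[0,1]^N$ is $\mathsf P$-hard~\cite{DLR79,GHR95}. Multiply all constant terms, including those in $x_i\le1$, by a new variable $x_0$. The question becomes whether a system $G^{\top}y\ge0$ has a non-zero solution $y\ge0$. By Ville's theorem (Appendix~\ref{ap:lp}), this happens exactly when the game $G$ has no solution. The reduction of Theorem~\ref{thm:lower} has a constant number of stages, each computing sums, products, powers or maxima of polynomial length. It therefore runs in $\mathsf{NC}$.
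\end{proof}

\subsection{A Matching Algorithm}

Each guard in our construction takes the place of a rung, which lowers the gap by one. We now show that this loss is unavoidable. The algorithm deters only the $k$ actions of lowest welfare and ignores all other incentive constraints. The agent may then deviate from the intended action, but only to an action of reasonably high welfare.

\begin{theorem}\label{thm:upper}
Let $1\le k\le n-1$, and let $1/\varepsilon$ be a positive integer. Ratio $n-k+\varepsilon$ can be achieved with at most $n^2/\varepsilon$ calls to $\GM(k)$ on matrices with $m$ columns, and $\mathrm{poly}(n,m,1/\varepsilon)$ further operations. In the rational model, all numbers have length polynomial in the lengths of the input, of $\varepsilon$, and of the answers to the calls.
\end{theorem}

We use two facts. The first extends~\cite[Proposition 5.2]{BTXZ22} from a bonus on one signal to any payment direction, and from zero agent utility to a prescribed utility $u$.

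\begin{proposition}\label{pro:scale}
Let $a$ be an action, $B$ a set of actions, and $u>0$. Suppose $z\ge0$ satisfies $p_a\cdot z>0$ and
\begin{equation}\label{eq:game}
\left(\frac{p_b}{c_b+u}-\frac{p_a}{c_a+u}\right)\cdot z<0\qquad\text{for all }b\in B.
\end{equation}
Let $\theta=\max_i (p_i\cdot z)/(c_i+u)$. Then $u^P(z/\theta)\ge\min_{i\notin B}w_i-u$.
\end{proposition}

\begin{proof}
We have $\theta>0$. Under $z/\theta$, every action gives the agent at most $u$, and an action $i$ attaining $\theta$ gives him exactly $u$. So $i$ is a best response. By~\eqref{eq:game}, $i\notin B$.
\end{proof}

The second fact is the upper-envelope argument of~\cite{DRT19}, started from an arbitrary welfare level. Let $L$ be the principal's utility from the best linear contract, and let $W=\max_iw_i$.

\begin{proposition}\label{pro:linear}
For every $v\in[0,W]$, we have $W-v\le L\cdot|\{i:w_i>v\}|$.
\end{proposition}

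\begin{proof}
Raise $\lambda$ from $0$ to $1$, and record the best responses to $\lambda r$ of highest income. They form a sequence $i_0,\dots,i_q$ of distinct actions with increasing incomes. Action $i_0$ is free, so $0\le w_{i_0}\le L$. Also $w_{i_q}=W$. If the switch to $i_j$ occurs at $\lambda$, the agent's indifference gives
\[
w_{i_j}-w_{i_{j-1}}=(1-\lambda)(R_{i_j}-R_{i_{j-1}})\in[0,L].
\]
So the sequence $0,w_{i_0},\dots,w_{i_q}$ climbs to $W$ in steps of size at most $L$. At most $|\{i:w_i>v\}|$ of these steps end above $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Compute the best linear contract. By Proposition~\ref{pro:linear}, $\OPT\le W\le nL$, so we may assume $L>0$. Let $v$ be the $(k+1)$-st smallest welfare, counted with multiplicity. For each action $a$, put
\[
v_a=\min\{w_a,v\},\qquad B_a=\{b:w_b<v_a\}.
\]
Then $|B_a|\le k$. For each $a$ and each $u\in\{\varepsilon L,2\varepsilon L,\dots,nL\}$, solve the game~\eqref{eq:game} with $B=B_a$, repeating rows if necessary. Any solution has $p_a\cdot z>0$. If $B_a$ is empty, let $z$ be the unit vector of an outcome that $a$ can produce.

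Each $z$ found yields, by Proposition~\ref{pro:scale}, a contract of utility at least $v_a-u$. Output the best among these contracts and the linear one. Let $V\ge L$ be its utility.

At most $n-k-1$ actions have welfare above $v$. If $v<0$, Proposition~\ref{pro:linear} at level $0$ gives $\OPT\le(n-k-1)L$, and we are done. So assume $v\ge0$. Then $W-v\le(n-k-1)L$.

Let $t^*$ be an optimal contract, let $a$ be the action it induces, and let $u^*\ge0$ be the agent's utility. Let $u$ be the smallest multiple of $\varepsilon L$ strictly above $u^*$. If $u>w_a$, then $\OPT=w_a-u^*<\varepsilon L$, contradicting $\OPT\ge L$. So $u\le w_a\le nL$, and the algorithm tries the pair $(a,u)$.

The game for this pair has a solution. Indeed, take
\[
\lambda=\frac{u-u^*}{w_a-u^*}\in(0,1],\qquad z=(1-\lambda)t^*+\lambda r.
\]
Then $p_a\cdot z-c_a=u$, whereas $p_b\cdot z-c_b\le(1-\lambda)u^*+\lambda w_b<u$ for $b\in B_a$. This is~\eqref{eq:game}. Hence $V\ge v_a-u$, and
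\begin{align*}
\OPT&=(w_a-v_a)+(v_a-u)+(u-u^*)\\
&\le(n-k-1)L+V+\varepsilon L\ \le\ (n-k+\varepsilon)V.\qedhere
\end{align*}
\end{proof}

A linear program with $D$ variables and $N$ constraints can be solved deterministically with $D^{O(D)}N$ arithmetic operations~\cite{CM96}. With randomization, $O(D^2N)+e^{O(\sqrt{D\log D})}\log N$ expected operations suffice~\cite{Clarkson95,Kalai92,MSW96}. These bounds give an unconditional improvement over linear contracts.

\begin{corollary}\label{cor:alg}
For every constant $C>0$ and all large $n$, ratio $n-C\log n/\log\log n$ is achievable deterministically with $\mathrm{poly}(n,m)$ arithmetic operations. Ratio $n-C\log^2n/\log\log n$ is achievable with $\mathrm{poly}(n,m)$ expected operations.
\end{corollary}

\begin{proof}
By Ville's theorem, a game with $k$ rows has a solution exactly when no probability vector $y\in\mathbb R^k$ satisfies $G^{\top}y\ge0$. This is a linear program with $k$ variables. If it is infeasible, delete columns of $G$ one at a time as long as it stays infeasible. By Helly's theorem, at most $k$ columns remain. A solution supported on them is found by another program with at most $k$ variables.

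Now apply Theorem~\ref{thm:upper} with $\varepsilon=1$. The number of operations is polynomial for $k=O(\log n/\log\log n)$ in the deterministic case, and for $k=O(\log^2n/\log\log n)$ in the randomized case.
\end{proof}

The same tradeoff governs simple contracts, with no reference to computation. Call a contract \emph{$k$-simple} if it is linear or has at most $k$ non-zero payments.

\begin{corollary}\label{cor:simple}
For $1\le k\le n-3$, the worst-case ratio between $\OPT$ and the best $k$-simple contract, over instances with $n$ actions, lies in $[n-k-1,\ n-k]$.
\end{corollary}

\begin{proof}
A solvable game with $k$ rows has a solution with at most $k$ non-zero entries, namely a vertex of $\{z\ge0:Gz\le-\one\}$. So the contracts in Theorem~\ref{thm:upper} may be taken $k$-simple. Letting $\varepsilon\to0$ gives the upper bound.

For the lower bound, let $G$ be minus the $k\times k$ identity matrix, and let $\ell=n-k-1$. By Proposition~\ref{pro:main}(ii), a contract with utility above $1$ is not linear and has at least $k+1$ non-zero payments. By (iii), $\OPT\ge\ell-2\ell/M$ for all large $M$.
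\end{proof}

\section{Restricting the Information Structure}\label{sec:regular}

Economic models usually assume that more effort produces better outcomes. We state the standard conditions for instances with full support, whose actions are listed by strictly increasing cost. A \emph{tail} is a set of outcomes of the form $\{s,\dots,m-1\}$.
\begin{itemize}
\item \emph{MLRP}: for each $i$, the ratio $p_{i+1}(s)/p_i(s)$ is non-decreasing in $s$.
\item \emph{FOSD}: for each tail $T$, the probability $p_i(T)$ is non-decreasing in $i$.
\item \emph{CDFP}: each tail $T$ is \emph{concave}, meaning that the piecewise linear function through the points $(c_i,p_i(T))$ is concave.
\end{itemize}
In our construction, the game enters at scale $\delta^2$ and the tilt at scale $\delta$. The tilt therefore determines which of these conditions hold.

\begin{theorem}\label{thm:regular}
The instance $\mathcal I(G,\ell,M)$ satisfies MLRP, and all its tails with at least two outcomes are concave. After exchanging its last two outcomes, which have equal rewards, it satisfies FOSD and CDFP.

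Consequently, Theorems~\ref{thm:exact} and~\ref{thm:lower} and Corollaries~\ref{cor:hard} and~\ref{cor:simple} remain true for instances satisfying MLRP. They also remain true for instances satisfying both FOSD and CDFP.
\end{theorem}

\begin{proof}
Along the list of actions, the probability of outcome $0$ decreases and that of every other outcome increases. This gives FOSD in both orders of the outcomes. It also shows that the likelihood ratio of consecutive actions is below $1$ at outcome $0$ and above $1$ elsewhere.

For MLRP, it remains to show that $f_j(s)/f_{j-1}(s)$ is non-decreasing in $s\ge1$, for $1\le j\le K$. Put $F_j(s)=1+\delta jh_s$. Since $h_{s+1}=h_s+1$,
\[
F_j(s+1)F_{j-1}(s)-F_j(s)F_{j-1}(s+1)=\delta.
\]
Each factor lies in $[7/8,9/8]$ and changes by at most $\delta^2$ when $F$ is replaced by $f$. So each product changes by at most $3\delta^2$. As $\delta-6\delta^2>0$, MLRP holds.

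We turn to concavity. Exchanging the last two outcomes affects only the one-element tail. The tail containing all outcomes is trivially concave. So it suffices to treat $T=\{d+1\}$ and $T=\{s,\dots,d+2\}$ for $1\le s\le d+1$.

By~\eqref{eq:slopes}, income is an increasing concave function of cost. Also, $p(T)$ increases with income. It therefore suffices to prove that $Zp(T)$ is a concave function of income.

Let $\nu=-\sum_{s\in T}h_s$. For our sets $T$ we have $\nu\ge0$, and $\nu\ge3/2$ if $T$ meets $\{1,\dots,d\}$. Between rungs, the slope of $Zp(T)$ is $|T|$. From $a_\ell$ to $b_1$, it is $|T|-\delta\nu M/(M-1)$. By~\eqref{eq:diff}, the slope from $b_{j-1}$ to $b_j$ is
\[
|T|-(2j-1)\delta\nu+e_j.
\]
Here $e_j=0$ if $T$ misses $\{1,\dots,d\}$, and otherwise $|e_j|\le2KS\delta^2=\delta/4\le\delta\nu$. Hence, for every $j\ge1$, the slope leading into $b_j$ lies in
\[
\bigl[\,|T|-2j\delta\nu,\ \ |T|-(2j-2)\delta\nu\,\bigr].
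\]
The slopes are thus non-increasing, as required.
\end{proof}

Theorem~\ref{thm:lower} does not depend on ties between rewards. In either order of the outcomes, add to the rewards a strictly increasing sequence in $[0,\varepsilon/(4\ell)]$. Costs, probabilities and best responses are unchanged, and the utility of each contract rises by at most $\varepsilon/(4\ell)$. The margin in~\eqref{eq:gap} absorbs this change.

\subsection{A Tractable Case}

The one tail excluded in the first sentence of Theorem~\ref{thm:regular} is exactly what separates the hard instances from easy ones. The next statement is the classical argument that local incentive constraints suffice~\cite{GH83,Rogerson85}. We include it for comparison.

\begin{proposition}\label{pro:easy}
If MLRP holds and the tail $\{m-1\}$ is concave, then some optimal contract pays only for outcome $m-1$. It can be found with $O(nm)$ operations.
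\end{proposition}

\begin{proof}
Write $q_i=p_i(m-1)$. The zero contract induces the first action. Consider $i\ge2$. By MLRP, $p_{i-1}\ge(q_{i-1}/q_i)p_i$ in every coordinate. So a contract inducing $i$ satisfies
\[
c_i-c_{i-1}\le(p_i-p_{i-1})\cdot t\le(1-q_{i-1}/q_i)\,p_i\cdot t.
\]
This is impossible unless $q_i>q_{i-1}$. In that case, a bonus of $(c_i-c_{i-1})/(q_i-q_{i-1})$ on outcome $m-1$ attains equality, and concavity makes $i$ a best response to it. It remains to choose the most profitable $i$.
\end{proof}

\section{Additional Related Literature}\label{sec:related}

\textbf{Closely related works.}
From~\cite{BTXZ22} we take the separation of signals from income, the use of pooling to set an action's price, and the scaling argument behind Proposition~\ref{pro:scale}. That paper proves NP-hardness for a regulator who faces constraints on the signals. It does not study the arithmetic complexity of the principal's problem.

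The ladder and the envelope argument are due to D\"utting, Roughgarden and Talgam-Cohen~\cite{DRT19}. In~\cite{DRT21}, the same authors combine a hard problem with instances having a large welfare gap, and so rule out constant-factor approximation. Our amplification follows that pattern. Their instances have exponentially many outcomes, given succinctly, whereas ours are explicit.

\textbf{The principal-agent problem.}
Hermalin and Katz~\cite{HK91} characterize inducible actions by linear programming duality. Carroll~\cite{Carroll15} justifies linear contracts by their robustness to unknown actions, a reason independent of ours. Chen et al.~\cite{CCDH24} show that FOSD and CDFP make bounded contracts learnable with polynomially many queries. Theorem~\ref{thm:regular} shows that these assumptions do not remove the obstacle to strongly polynomial computation.

\textbf{Linear programming.}
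Strongly polynomial algorithms are known in fixed dimension~\cite{Megiddo84}, for constraint matrices with small integer entries~\cite{Tardos86}, and for matrices with at most two non-zero entries per row or per column~\cite{DKNOV24}. Other special cases capture all linear programs, such as two-commodity flow~\cite{Itai78} and zero-sum games~\cite{Dantzig51,Adler13,vS24}. Our reductions pass through the latter.

\section{Conclusions and Future Work}\label{sec:con}

With respect to strongly polynomial computation, the optimal contract problem is equivalent to linear programming, even under MLRP. For rational input, the difficulty of ratio $n-k$ lies between those of $\GM(k-2)$ and $\GM(k+1)$. Faster algorithms for games with few rows therefore improve the ratio for contracts, and conversely.

Three questions remain. First, our approximation lower bound uses the rational model to compute $M$. Does it also hold in the real model, as the exact equivalence does? Second, MLRP constrains only the $2\times2$ minors of the information structure. Does the problem become easier when all minors are positive, as in one-parameter exponential families? Third, what is the exact ratio in Corollary~\ref{cor:simple}?

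\appendix
\section{From Linear Programs to Games}\label{ap:lp}

The equivalence of linear programs and zero-sum games is known~\cite{Dantzig51,Adler13,vS24}. We need a version that uses only yes/no answers and holds in both models, so we include a proof along the lines of those works.

We use \emph{Ville's theorem}, a form of the minimax theorem. It says that for every real matrix $G$, exactly one of the following holds: some $z\ge0$ has $Gz<0$, or some non-zero $y\ge0$ has $G^{\top}y\ge0$. We also use the fact that Gaussian elimination is strongly polynomial~\cite{GLS88}.

\begin{proposition}\label{pro:lp}
If one can decide in strongly polynomial time whether an instance of $\GM$ has a solution, then linear programs can be solved in strongly polynomial time.
\end{proposition}

\begin{proof}
Let $B$ be a matrix. Call a set of its columns a \emph{support} if it is the support of a non-negative vector in $\ker B$. By Ville's theorem applied to $G=[B^{\top},-B^{\top}]$, we can test whether a non-empty support exists. If one does, go through the columns and delete each one whose deletion keeps the answer positive. The remaining set is inclusion-minimal, so it is itself a non-empty support.

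A union of supports is a support, so there is a largest one, $J^*$. To find it, start from $J=\emptyset$. Given a support $J$, use Gaussian elimination to compute a matrix $N$ whose kernel is the span of the columns in $J$. Let $B'$ consist of the columns of $NB$ outside $J$. A vector lies in $\ker B'$ exactly when it extends to a vector in $\ker B$.

If $B'$ has no non-empty support, then $J=J^*$. Otherwise, find a non-empty support $J'$ of $B'$. Then $J\cup J'$ is a support of $B$: extend a witness for $J'$ to $\ker B$, and add a large multiple of a witness for $J$. Replace $J$ by $J\cup J'$ and repeat. The number of rounds is at most the number of columns. Each round starts from the original $B$ and passes on only an index set, so all numbers have polynomial length.

A system $Ax=b$, $x\ge0$ is feasible exactly when the last column of $B=[A,-b]$ belongs to $J^*$. If it is feasible, delete columns of $A$ as long as feasibility is preserved. The remaining columns are linearly independent, and Gaussian elimination gives a solution.

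Finally, by duality, the optimal primal-dual pairs of a linear program are the solutions of one linear system, which can be written in the above form. If this system is infeasible, one more feasibility test tells whether the program is infeasible or unbounded.
\end{proof}

Deciding whether a game has a solution is itself a feasibility problem, namely $Gz\le-\one$, $z\ge0$. So the proposition also shows that solving linear programs is equivalent to deciding feasibility, which is the form in which Smale stated his problem.

\end{document}
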